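\documentclass{amsart}

\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\je}{j^{\mathrm{e}}}
\newcommand{\jp}{j^{\mathrm{p}}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\bd}{\triangleright}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

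\begin{document}

\title{Successive dimensions in arbitrary toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menni constructed a `successor' for certain levels of the topos of presheaves on a category with split-epi/mono factorizations.
We extend it to all levels of all Grothendieck toposes, and we derive it from an operation, given by an explicit formula, on the subtoposes of any elementary topos.
For presheaves on an arbitrary small category, the successor of an idempotent ideal is the square of the ideal of maps on top of it.
Its minimal objects are those satisfying the condition of Menger and Urysohn: every cover is refined by objects with skeletal boundaries.
For levels with monic skeleta we also prove that the successor lies below Lawvere's Aufhebung, up to an infinitesimal part.
\end{abstract}

\maketitle

\section{Introduction}

The inductive dimension of Menger and Urysohn \cite{HW} has two ingredients.
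One is the passage from an open set to its boundary, which is expected to lower the dimension.
The other is localization: we ask for small boundaries only of enough open sets to refine any given cover.
We will see that the same two ingredients govern the passage from one dimension to the next in a topos.

In Lawvere's Dimension Theory \cite[Section~II]{Lawvere91}, the dimensions of a topos $\calE$ are its {\em levels}.
These are the subtoposes ${\calE_j \subseteq \calE}$ whose sheafification $j^*$ has a left adjoint $j_!$.
The counit ${j_! j^* X \rightarrow X}$ is the {\em skeleton} of $X$, and we denote its image by ${\rmC_j X}$.
The object $X$ is {\em $j$-skeletal} if its skeleton is invertible, and {\em $j$-minimal} if ${\rmC_j X = X}$.
A subtopos is {\em way-above} $\calE_j$ if it contains both $\calE_j$ and the $j$-skeletal objects.
The least level way-above $\calE_j$, if there is one, is its {\em Aufhebung}.
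It may be far from the `next' dimension: it sends $n$ to ${2n-1}$ in simplicial sets for ${n \geq 2}$ \cite{KRRZ}, and in symmetric simplicial sets for ${n \geq 3}$ \cite{HKM}.

Boundaries were brought into this theory by Menni \cite{Menni2019, Menni2024}.
An object $X$ has {\em $j$-skeletal boundaries} if ${U \vee (U \imp \rmC_j X) = X}$ for every subobject $U$ of $X$.
The main result of \cite{Menni2024}, Theorem~5.3, describes a monotone increasing {\em successor} built from this notion, which sends $n$ to ${n+1}$ in the two toposes just mentioned.
It is subject to three restrictions.
The topos must be a presheaf topos, the site must have split-epi/mono factorizations, and the level must be {\em special}, in the sense that subobjects of minimal objects are minimal.
That paper also points out that the relation between skeletal boundaries and higher levels is only partly understood, and it calls for results comparing the successor with the Aufhebung.
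We know of no later extension of the successor. (The chain of subtoposes used to define dimension in \cite{Hemelaer} is of a different, cohomological, nature.)

We remove all three restrictions.
In Section~\ref{SecSubtopos} we assign a successor $\calE_{j^+}$ to every subtopos $\calE_j$ of an elementary topos, and we show that the subtoposes between the two form a Boolean algebra.
In Section~\ref{SecLevel} we turn to Grothendieck toposes.
Every level $\calE_j$ has a successor level, namely the largest one whose skeletal objects have $j$-skeletal boundaries, and this successor is special if $\calE_j$ is (Theorem~\ref{ThmLevels}).
Its existence follows quickly from Section~\ref{SecSubtopos} and a theorem of Kelly and Lawvere, so most of the work goes into describing it.
We prove that the objects satisfying the Menger--Urysohn condition are always the minimal objects of a subtopos (Theorem~\ref{ThmMU}), and that this subtopos is the successor level if products of epimorphisms are epic.
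In Section~\ref{SecIdeal} we calculate the successor of any level of any presheaf topos in terms of the site (Theorem~\ref{ThmIdeals}), and we check that it extends Menni's.

In Section~\ref{SecAufhebung} we compare the successor with the Aufhebung, for levels with monic skeleta.
The examples in Section~\ref{SecExamples} show that this hypothesis cannot be dropped, and neither can the one on products of epimorphisms.

Several ideas have precedents.
On a single frame, ${a \mapsto \bigwedge_u (u \vee (u \imp a))}$ is the Cantor--Bendixson derivative studied by Simmons \cite{Simmons}.
Topologies that force a propositional formula are studied in \cite{Caramello}.
The two-step constructions in Theorems~\ref{ThmSubtopos} and~\ref{ThmIdeals} are modelled on Goldie's second singular submodule \cite{Goldie} and on the classical fact that the square of the socle of a ring is idempotent.
Proposition~\ref{PropBoolean} also has a known counterpart for Goldie's torsion theory.

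\section{The successor of a subtopos}
\label{SecSubtopos}

Let $\calE$ be an elementary topos. We argue in its internal logic, with $p$, $q$, $u$, $d$ ranging over $\Omega$.
A (Lawvere--Tierney) {\em topology} is a map ${j : \Omega \rightarrow \Omega}$ that is inflationary, idempotent and monotone, the last meaning that ${(p \imp q) \imp (jp \imp jq)}$.
Ordered pointwise, the topologies form a distributive lattice with pointwise meets, and ${k \leq j}$ if and only if ${\calE_j \subseteq \calE_k}$ \cite[A4.4, A4.5]{Elephant}.

For truth values, and for subobjects of a fixed object, we abbreviate
\[ u \bd d = u \vee (u \imp d). \]
This operation commutes with pullback, it is monotone in $d$, and ${d \leq u \bd d}$.

\begin{definition}\label{DefOnTop}
A topology $k$ is {\em on top of} a topology $j$ if ${U \bd V}$ is $k$-dense in $X$ for every object $X$, every subobject $U$ of $X$ and every $j$-dense subobject $V$ of $X$.
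Equivalently, ${jd \imp k(u \bd d)}$ is internally valid.
\end{definition}

Fix a topology $j$ and define ${c : \Omega \rightarrow \Omega}$ by
\[ c p \;=\; \exists d \, \big( jd \wedge ((p \imp d) \imp p) \big). \]

\begin{theorem}\label{ThmSubtopos}
The composite ${j^+ = c \circ c}$ is a topology, and a topology $k$ is on top of $j$ if and only if ${j^+ \leq k}$.
The assignment ${\calE_j \mapsto \calE_{j^+}}$ is monotone, and ${\calE_j \subseteq \calE_{j^+}}$.
\end{theorem}
\begin{proof}
Taking ${d = \top}$ shows that ${p \imp cp}$.
If ${(p \imp d) \imp p}$ then ${d \imp p}$, so ${cp \imp jp}$.
If ${p \imp q}$ and ${(p \imp d) \imp p}$ then ${q \imp d}$ implies ${p \imp d}$, hence $p$, hence $q$. So $c$ is monotone.

We next prove that ${cccp \imp ccp}$. Assume ${cccp}$.
Then $jp$ holds, because ${c \leq j}$ and $j$ is monotone and idempotent.
Suppose that ${cp \imp p}$. Monotonicity gives ${ccp \imp cp}$ and ${cccp \imp ccp}$, so $cp$ holds.
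We have shown that ${(cp \imp p) \imp cp}$, so ${d = p}$ is a witness for ${c(cp)}$.
It follows that $j^+$ is idempotent. So it is a topology, and ${j^+ \leq j}$.

Assume $jd$ and let ${p = u \bd d}$. Then ${p \imp d}$ implies ${u \imp d}$, which implies $p$. So $cp$ holds.
Hence every ${k \geq j^+}$ is on top of $j$.
Conversely, let $k$ be on top of $j$ and let $d$ be a witness for $cp$.
Then ${(p \bd d) \imp p}$ and ${k(p \bd d)}$, so $kp$ holds. Therefore ${c \leq k}$ and ${j^+ \leq k}$.
Finally, $c$ depends monotonically on $j$, and so does $j^+$.
\end{proof}

We call $\calE_{j^+}$ the {\em successor subtopos} of $\calE_j$.
For the degenerate subtopos, the choice ${d = \bot}$ is optimal and we obtain ${j^+ = c = \neg\neg}$.

The next result will be used twice.

\begin{lemma}\label{LemComplement}
For any topology $k$, the formula ${sp = jp \wedge (k j^+ p \imp j^+ p)}$ defines a topology $s$ such that:
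\begin{enumerate}
\item ${j^+ \leq s \leq j}$ and ${s \wedge k \leq j^+}$;
\item ${jd \wedge (kd \imp d)}$ implies $sd$. In particular, every $j$-dense and $k$-closed monomorphism is $s$-dense.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities in the first item are immediate, and they show that $s$ is inflationary.
We claim that
\begin{equation}\label{EqKey}
jd \,\wedge\, (kd \imp d) \,\wedge\, (d \imp j^+ q) \,\wedge\, k j^+ q \quad \text{implies} \quad j^+ q .
\end{equation}
Indeed, under these hypotheses ${j^+ q \imp d}$ implies $kd$, hence $d$, hence ${j^+ q}$.
So $d$ is a witness for ${c j^+ q}$, which implies ${j^+ q}$.
Taking ${q = d}$ in \eqref{EqKey} proves the second item.

For monotonicity, assume ${p \imp q}$ and $sp$. Then $jq$ holds, and \eqref{EqKey} with ${d = j^+ p}$ shows that ${k j^+ q \imp j^+ q}$.
For idempotency, assume $ssp$. Then $jsp$ holds, and so does $jp$.
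Assume further ${k j^+ p}$. As ${p \imp sp}$, we get ${k j^+ s p}$ and then ${j^+ s p}$.
The same assumption gives ${sp \imp j^+ p}$, so ${j^+ p}$ holds. This proves $sp$.
\end{proof}

\begin{proposition}\label{PropBoolean}
The subtoposes between $\calE_j$ and $\calE_{j^+}$ form a Boolean algebra.
\end{proposition}
\begin{proof}
Let ${j^+ \leq k \leq j}$ and let $s$ be as in Lemma~\ref{LemComplement}, so that ${s \wedge k = j^+}$.
Let $t$ be a topology above both $s$ and $k$. Assume $jp$ and put ${d = tp}$.
Then $jd$ and ${kd \imp d}$ hold, so $sd$ holds, and hence so does $d$. That is, ${j \leq t}$.
So $s$ is a complement of $k$ in the distributive lattice ${[j^+, j]}$.
\end{proof}

\section{Skeletal boundaries and the successor of a level}
\label{SecLevel}

A topology $j$ is {\em principal} if every object $X$ has a least $j$-dense subobject ${\rmC_j X}$.
The topology of a level is principal, and in that case ${\rmC_j X}$ is the image of the skeleton \cite[Section~2]{Menni2024}.
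The definitions of {\em minimal}, {\em special} and {\em skeletal boundaries} in the Introduction make sense for any principal topology.
By a {\em cover} we mean a jointly epimorphic family.

\begin{lemma}\label{LemPrincipal}
If $j$ is principal then the following hold.
\begin{enumerate}
\item Every map ${Y \rightarrow X}$ sends ${\rmC_j Y}$ into ${\rmC_j X}$.
\item If ${\rmC_j X \leq V \leq X}$ then ${\rmC_j V = \rmC_j X}$. In particular, ${\rmC_j X}$ is $j$-minimal.
\item If ${(Y_i \rightarrow X)}$ is a cover then so is ${(\rmC_j Y_i \rightarrow \rmC_j X)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items hold because dense monomorphisms are stable under pullback and composition.
For the third, let ${V \leq \rmC_j X}$ contain the images of all the ${\rmC_j Y_i}$.
Then $V$ pulls back to a dense subobject of each $Y_i$, so the closure of $V$ pulls back to the whole of each $Y_i$.
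Hence $V$ is dense, and ${V = \rmC_j X}$.
\end{proof}

Fix a principal topology $j$, and let $\calB$ be the class of objects with $j$-skeletal boundaries.
We say that a class is {\em closed under covers} if it contains $X$ whenever it contains all the domains of some cover of $X$.
The first item below is essentially \cite[Lemma~4.9]{Menni2024}.

\begin{lemma}\label{LemBoundaries}
The following hold.
\begin{enumerate}
\item If $B$ is in $\calB$ then every ${f : B \rightarrow X}$ factors through ${U \bd \rmC_j X}$, for every ${U \leq X}$.
\item The class $\calB$ contains the $j$-minimal objects and is closed under covers.
\item A principal topology $k$ is on top of $j$ if and only if every $k$-minimal object is in $\calB$.
If $\calE_k$ is a level, this holds if and only if every $k$-skeletal object is in $\calB$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have ${B = f^* U \bd \rmC_j B \leq f^* U \bd f^* \rmC_j X = f^*(U \bd \rmC_j X)}$.
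This proves the first item, and closure under covers follows from it.
Minimal objects are in $\calB$ because ${\rmC_j X \leq U \bd \rmC_j X}$.

Now $k$ is on top of $j$ if and only if ${\rmC_k X \leq U \bd \rmC_j X}$ for all ${U \leq X}$.
This clearly implies that $k$-minimal objects are in $\calB$. For the converse, apply the first item to ${\rmC_k X \rightarrow X}$.
Finally, skeletal objects are minimal, and minimal objects are quotients of skeletal ones.
\end{proof}

\begin{proposition}\label{PropSpecial}
If $j$ is special then so is every principal $k$ such that ${j^+ \leq k \leq j}$.
\end{proposition}
\begin{proof}
Let $X$ be $k$-minimal, let ${U \leq X}$ and put ${V = (U \imp \rmC_j X)}$.
By Lemma~\ref{LemBoundaries}, $U$ and $V$ cover $X$, so ${X = \rmC_k U \vee \rmC_k V}$ by Lemma~\ref{LemPrincipal}.
Intersecting with $U$ gives ${U \leq \rmC_k U \vee (U \wedge \rmC_j X)}$.
Since $j$ is special, ${U \wedge \rmC_j X}$ is $j$-minimal, so it is contained in ${\rmC_j U \leq \rmC_k U}$. Hence ${U = \rmC_k U}$.
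\end{proof}

For the rest of the section $\calE$ is a Grothendieck topos.
As $\calB$ is closed under covers, each $X$ has a largest subobject ${\rmB X}$ in $\calB$, and every map from an object of $\calB$ to $X$ factors through it.

\begin{definition}\label{DefMU}
An object $X$ satisfies the {\em Menger--Urysohn condition} over $j$ if every cover of $X$ is refined by a cover whose domains have $j$-skeletal boundaries.
Equivalently, for every cover ${(Y_i \rightarrow X)}$, the family ${(\rmB Y_i \rightarrow X)}$ is a cover.
\end{definition}

Let $\calM$ be the class of these objects.
It is contained in $\calB$, but it is usually smaller.
For instance, for ${n \geq 2}$, the $n$-simplex with its boundary collapsed has $0$-skeletal boundaries, but its cover by the $n$-simplex has no refinement of the required kind.

\begin{lemma}\label{LemExhaustion}
For every $B$ in $\calB$ there are a subobject ${M \leq B}$ in $\calM$ and a cover ${(W_\alpha \rightarrow B)}$ such that every ${\rmB W_\alpha \rightarrow B}$ factors through $M$.
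\end{lemma}
\begin{proof}
Put ${Z = \rmC_j B}$. The subobjects of $B$ above $Z$ form a Boolean algebra, with complement ${V^* = (V \imp Z)}$.
For a cover ${\calU = (f_i : Y_i \rightarrow B)}$, let $M_\calU$ be the union of the images of the ${\rmB Y_i}$.
It contains $Z$, by Lemma~\ref{LemPrincipal}(3), because ${\rmC_j Y_i \leq \rmB Y_i}$.
Choose a set of covers realizing all the possible values of $M_\calU$ and, with $\calU$ ranging over this set, put
\[ M = \bigwedge_\calU M_\calU , \qquad N = \bigvee_\calU M_\calU^* . \]
Then ${N^* = \bigwedge_\calU M_\calU^{**} = M}$, so ${M \vee N = B}$.
Hence the inclusion ${M \rightarrow B}$ and the restrictions ${f_i^{-1}(M_\calU^*) \rightarrow B}$, for all the chosen $\calU$ and all $f_i$ in $\calU$, form a cover of $B$.
This cover has the required property, because $f_i$ sends ${\rmB (f_i^{-1}(M_\calU^*)) \leq \rmB Y_i}$ into ${M_\calU \wedge M_\calU^* = Z \leq M}$.

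To prove that $M$ is in $\calM$, let ${(Y_i \rightarrow M)}$ be a cover and let ${V \leq M}$ be the union of the images of the ${\rmB Y_i}$.
As above, ${V \geq \rmC_j M = Z}$.
Adding the inclusion of $M^*$ produces a cover $\calU$ of $B$, and ${M \leq M_\calU \leq V \vee M^*}$.
So ${M \leq V \vee (M \wedge M^*) = V}$.
\end{proof}

\begin{theorem}\label{ThmMU}
For every principal topology $j$ in a Grothendieck topos there is a least principal topology $\jp$ on top of $j$.
An object is $\jp$-minimal if and only if it satisfies the Menger--Urysohn condition over $j$.
\end{theorem}
\begin{proof}
Let ${(X_a \rightarrow X)}$ be a cover with every $X_a$ in $\calM$.
Any cover ${(Y_i \rightarrow X)}$ is then refined by the cover ${(\rmB(X_a \times_X Y_i) \rightarrow X)}$.
So $\calM$ is closed under covers.
Hence each $X$ has a largest subobject ${\rmM X}$ in $\calM$, and every map ${Y \rightarrow X}$ sends ${\rmM Y}$ into ${\rmM X}$.

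We claim that if ${(Y_i \rightarrow X)}$ is a cover then so is ${(\rmM Y_i \rightarrow \rmM X)}$.
Pulling back to ${\rmM X}$, we may assume that $X$ is in $\calM$. Then the ${\rmB Y_i}$ cover $X$.
Apply Lemma~\ref{LemExhaustion} to each of them, to obtain ${M_i \leq \rmB Y_i}$ and covers ${(W_{i\alpha} \rightarrow \rmB Y_i)}$.
The $W_{i\alpha}$ cover $X$, so the ${\rmB W_{i\alpha}}$ also cover $X$.
Each ${\rmB W_{i\alpha} \rightarrow Y_i}$ factors through ${M_i \leq \rmM Y_i}$, and the claim follows.

Consider the class of subobjects ${U \leq X}$ such that ${\rmM X \leq U}$.
It contains the identities, it is upward closed and it is stable under pullback.
It is closed under composition, because ${\rmM X \leq U}$ implies ${\rmM X \leq \rmM U}$.
By the claim, it contains every subobject whose pullbacks along some cover belong to it.
These properties characterize the classes of dense monomorphisms of topologies (see \cite[Proposition~3.18]{TT} and \cite[Proposition~2.1]{Hemelaer}).
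We thus obtain a principal topology $\jp$ with ${\rmC_{\jp} = \rmM}$.
It is on top of $j$ by Lemma~\ref{LemBoundaries}, since ${\calM \subseteq \calB}$.

Finally, let $k$ be principal and on top of $j$, and let $X$ be $k$-minimal.
Any cover ${(Y_i \rightarrow X)}$ is refined by the cover ${(\rmC_k Y_i \rightarrow X)}$, whose domains are in $\calB$. So $X$ is in $\calM$.
It follows that ${\rmC_k Y \leq \rmM Y}$ for every $Y$, that is, ${\jp \leq k}$.
\end{proof}

Kelly and Lawvere \cite{KL} proved that the join of any family of levels of a Grothendieck topos, calculated among all subtoposes, is a level.

\begin{theorem}\label{ThmLevels}
For every level $\calE_j$ of a Grothendieck topos $\calE$ there is a largest level $\calE_{\je}$ whose skeletal objects have $j$-skeletal boundaries, and
\[ \calE_j \subseteq \calE_{\je} \subseteq \calE_{\jp} \subseteq \calE_{j^+} . \]
The assignment ${\calE_j \mapsto \calE_{\je}}$ is monotone and it sends special levels to special levels.
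If small products of epimorphisms are epic in $\calE$ then ${\je = \jp}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{LemBoundaries} and Theorem~\ref{ThmSubtopos}, the levels whose skeletal objects are in $\calB$ are exactly those contained in $\calE_{j^+}$.
Their join is the largest of them.
The inclusions and monotonicity follow from Theorems~\ref{ThmSubtopos} and~\ref{ThmMU}, and special levels are preserved by Proposition~\ref{PropSpecial}.

For the last assertion it is enough to show that, under the hypothesis, $\calE_k$ is a level for every principal $k$.
A product of $k$-dense monomorphisms is the intersection of their pullbacks along the projections, so it is $k$-dense.
Recall that $k^*$ inverts ${Y \rightarrow X}$ if and only if the image of this map and the diagonal ${Y \rightarrow Y \times_X Y}$ are both dense.
Products commute with diagonals and, by hypothesis, with images.
So the maps inverted by $k^*$ are closed under products.
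Applying this to the units ${X_i \rightarrow k_* k^* X_i}$ shows that $k^*$ preserves products, and hence all small limits.
It has a left adjoint by the special adjoint functor theorem.
\end{proof}

We call $\calE_{\je}$ the {\em successor level} of $\calE_j$.

\section{The successor of an idempotent ideal}
\label{SecIdeal}

Let $\calD$ be any small category.
For a two-sided ideal $\calK$ of $\calD$, let $\calK^2$ be the ideal of composites $gh$ with $g$ and $h$ in $\calK$.
By \cite[Theorem~4.4]{KL} there is an order isomorphism between the levels of $\Psh{\calD}$ and the ideals that are {\em idempotent}, meaning that ${\calK^2 = \calK}$.
For the level corresponding to $\calK$, a sieve on $D$ covers if and only if it contains ${\calK(-,D)}$.

Fix an idempotent ideal $\calI$, with topology $j$.
Let $\calT$ be the class of maps $f$ in $\calD$ such that
\[ \text{for every $g$, either $fg \in \calI$ or there is an $h$ with $fgh = f$,} \]
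where all composites are assumed to be defined.
These are the maps that Menni calls `on top of' the counit ${\rmC_j X \rightarrow X}$. The following is contained in \cite[Proposition~4.10 and Lemma~5.2]{Menni2024}.

\begin{lemma}\label{LemT}
The class $\calT$ is an ideal containing $\calI$, and ${\calT(-,D)}$ is the intersection of the sieves ${U \bd \calI(-,D)}$, where $U$ ranges over the sieves on $D$.
\end{lemma}
\begin{proof}
Let ${f \in \calT}$ and ${f \notin U}$. If ${fg \in U}$ then no $h$ satisfies ${fgh = f}$, so ${fg \in \calI}$.
Hence $f$ belongs to ${U \imp \calI(-,D)}$.
Conversely, if $f$ belongs to the intersection, take for $U$ the sieve generated by $fg$ to see that ${f \in \calT}$.
In particular, $\calT$ is a right ideal containing $\calI$.
If ${f \in \calT}$ and ${afg \notin \calI}$ then ${fg \notin \calI}$, so ${afgh = af}$ for some $h$. So $\calT$ is also a left ideal.
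\end{proof}

The ideal $\calT$ need not be idempotent (Examples~\ref{ExNil} and~\ref{ExDiamond}), but one multiplication always repairs this.

\begin{lemma}\label{LemSquare}
The ideal $\calT^2$ is idempotent, and ${\calT^2 = \calI \cup \{ f \mid f = ft \text{ for some } t \in \calT \}}$.
\end{lemma}
\begin{proof}
We have ${\calI = \calI^2 \subseteq \calT^2}$. If ${f = ft}$ with ${t \in \calT}$ then ${f \in \calT}$, so ${f \in \calT^2}$.
Conversely, let ${f = gh \notin \calI}$ with ${g, h \in \calT}$.
As ${g \in \calT}$, there is an $r$ such that ${ghr = g}$. Then ${t = rh}$ is in $\calT$ and ${ft = ghrh = f}$.
Moreover, ${f = f t^2}$ expresses $f$ as a composite of two maps in $\calT^2$.
The maps in $\calI$ are also such composites, so $\calT^2$ is idempotent.
\end{proof}

\begin{theorem}\label{ThmIdeals}
Let $\calD$ be a small category and let $\calI$ be an idempotent ideal of $\calD$, with topology $j$.
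The successor level of $\calI$ corresponds to the ideal $\calT^2$.
A presheaf is minimal for this level if and only if each of its covers is refined by a cover whose domains have $j$-skeletal boundaries.
\end{theorem}
\begin{proof}
Let $\calK$ be an idempotent ideal, with topology $k$.
The internal formula in Definition~\ref{DefOnTop} may be tested at representable stages.
So $k$ is on top of $j$ if and only if ${\calK(-,D) \leq U \bd \calI(-,D)}$ for every $D$ and every sieve $U$ on $D$.
By Lemma~\ref{LemT} this means that ${\calK \subseteq \calT}$, and then ${\calK = \calK^2 \subseteq \calT^2}$.
By Lemma~\ref{LemSquare}, $\calT^2$ is the largest such $\calK$.
The second assertion follows from Theorems~\ref{ThmMU} and~\ref{ThmLevels}, because products of epimorphisms are epic in $\Psh{\calD}$.
\end{proof}

\begin{remark}
Suppose that $\calD$ has split-epi/mono factorizations and that $\calI$ is special.
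Menni proves that $\calT$ is then idempotent, and he defines the successor to be $\calT$ \cite[Lemma~4.11 and Remark~4.12]{Menni2024}.
So ${\calT^2 = \calT}$, and our successor level agrees with the one described in \cite[Theorem~5.3]{Menni2024} whenever the latter is defined.
\end{remark}

We next compare the successor level with the successor subtopos. Call a sieve {\em $c$-covering} if it satisfies the predicate $c$ of Section~\ref{SecSubtopos}.

\begin{lemma}\label{LemCcovers}
A sieve $S$ on $D$ is $c$-covering if and only if it contains ${\calI(-,D)}$ and, for every ${f \notin \calI}$ with codomain $D$, there is a $g$ such that ${fg \in S}$ and ${fg \notin \calI}$.
\end{lemma}
\begin{proof}
Put ${I = \calI(-,D)}$. Existential quantification of presheaves is pointwise, and $I$ is the least $j$-covering sieve.
So $S$ is $c$-covering if and only if ${(S \imp I) \leq S}$.
This is equivalent to the conjunction of ${I \leq S}$ and ${(S \imp I) \leq I}$, which is the stated condition.
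\end{proof}

We say that $\calD$ is {\em well-founded} if the principal sieves on each object satisfy the descending chain condition.
Finite categories are well-founded. So are categories with split-epi/mono factorizations and finite posets of subobjects, such as $\Delta$.

\begin{lemma}\label{LemWF}
Let $\calD$ be well-founded, let ${Z \leq X}$ in $\Psh{\calD}$, and let $x$ be an element of $X$ outside $Z$.
Then there is an element ${y = x \cdot g}$ outside $Z$ such that, whenever ${y \cdot h}$ is outside $Z$, we have ${y \cdot hr = y}$ for some $r$.
\end{lemma}
\begin{proof}
Among the maps $g$ with ${x \cdot g}$ outside $Z$, choose one that generates a minimal principal sieve.
If ${x \cdot gh}$ is outside $Z$ then $gh$ generates the same sieve, so ${ghr = g}$ for some $r$.
\end{proof}

\begin{proposition}\label{PropWF}
If $\calD$ is well-founded then ${\je = j^+}$ for every level of $\Psh{\calD}$.
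\end{proposition}
\begin{proof}
Apply Lemma~\ref{LemWF} to ${\calI(-,D) \leq \calD(-,D)}$. Together with Lemma~\ref{LemCcovers}, it shows that ${\calT(-,D)}$ is $c$-covering, and hence $j^+$-covering.
The pullback of ${\calT^2(-,D)}$ along any ${E \rightarrow D}$ in $\calT$ contains ${\calT(-,E)}$, so ${\calT^2(-,D)}$ is $j^+$-covering by transitivity.
Hence ${\je \leq j^+}$. The reverse inequality always holds.
\end{proof}

\section{The successor and the Aufhebung}
\label{SecAufhebung}

Let $\calE_j$ be a level of an elementary topos $\calE$.
For $A$ in $\calE_j$, let ${\theta_A : j_! A \rightarrow j_* A}$ be the skeleton of ${j_* A}$.
We call a subtopos ${\calE_s \supseteq \calE_j}$ an {\em infinitesimal extension} of $\calE_j$ if $s^*$ inverts every $\theta_A$.
For the centre of a local geometric morphism, these are the `subqualities' used by Marmolejo and Menni to define level~$\epsilon$ \cite[Section~4]{MM}.

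Assume for the rest of the section that the skeleta of $\calE_j$ are monic. Then $\theta_A$ is the least $j$-dense subobject of ${j_* A}$.
If ${k \leq j}$ then ${j_* A}$ is a $k$-sheaf, and a subobject of a sheaf is a sheaf exactly when it is closed.
So $\calE_k$ is way-above $\calE_j$ if and only if every $\theta_A$ is $k$-closed.

\begin{theorem}\label{ThmBelow}
Let $\calE_j$ be a level with monic skeleta and let $\calE_k$ be way-above it.
Then there is an infinitesimal extension $\calE_s$ of $\calE_j$ such that
\[ \calE_s \subseteq \calE_{j^+} \subseteq \calE_k \vee \calE_s . \]
In particular, if $\calE_j$ has no proper infinitesimal extension then $\calE_{j^+}$ is contained in the Aufhebung of $\calE_j$, whenever the latter exists.
\end{theorem}
\begin{proof}
Take $s$ as in Lemma~\ref{LemComplement}. The first item of that lemma gives the inclusions.
Each $\theta_A$ is $j$-dense and $k$-closed, so it is $s$-dense by the second item.
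\end{proof}

For certain presheaf toposes, \cite[Proposition~7.3]{Menni2019} identifies the $1$-skeletal objects with the quotients of $0$-separated objects with $0$-skeletal boundaries.
The next result explains the role of separated objects at every level.

\begin{theorem}\label{ThmWayAbove}
Let $\calE_j$ be a level with monic skeleta and let ${\calE_j \subseteq \calE_k}$. The first two items below are equivalent, and they imply the third.
\begin{enumerate}
\item The subtopos $\calE_k$ is way-above $\calE_j$.
\item If $X$ is $j$-separated and ${U \leq X}$ is $k$-dense then ${U \bd \rmC_j X = U}$.
\item No $j$-separated object with $j$-skeletal boundaries has a proper $k$-dense subobject.
\end{enumerate}
If $\calE$ is the topos of presheaves on a well-founded category then all three items are equivalent.
\end{theorem}
\begin{proof}
Assume the first item and let $X$ and $U$ be as in the second.
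Then $X$ is a $j$-dense subobject of ${j_* j^* X}$.
So ${\rmC_j X = \rmC_j(j_* j^* X)}$ is $k$-closed in ${j_* j^* X}$, and hence in $X$.
Put ${V = (U \imp \rmC_j X)}$. As $U$ is $j$-dense, ${U \wedge V = \rmC_j X}$.
This subobject of $V$ is both $k$-dense and $k$-closed, so ${V = \rmC_j X \leq U}$. This proves the second item, which clearly implies the third.

For the converses, let $X$ be the $k$-closure of ${j_! A}$ in ${j_* A}$.
It is $j$-separated, and ${Z = \rmC_j X = j_! A}$ is $k$-dense in it. We must show that ${X = Z}$.
If the second item holds then ${X = Z \bd Z = Z}$.

Suppose now that the site is well-founded and that ${X \neq Z}$.
Take $y$ as in Lemma~\ref{LemWF}, and let ${Y \leq X}$ be generated by $Z$ and $y$, so that ${\rmC_j Y = Z}$.
A subobject $U$ of $Y$ is either contained in $Z$ or contains $y$. In both cases ${U \bd Z = Y}$.
So $Y$ is $j$-separated, has $j$-skeletal boundaries, and has the proper $k$-dense subobject $Z$. Hence the third item fails.
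\end{proof}

So, for a level with monic skeleta over a well-founded site, both operations are determined by skeletal boundaries.
The successor is the largest level whose minimal objects have $j$-skeletal boundaries.
The Aufhebung is the least level above $\calE_j$ for which all $j$-separated objects with $j$-skeletal boundaries are minimal.
For instance, by \cite{KRRZ}, the largest dimension of an $n$-separated simplicial set with $n$-skeletal boundaries is ${2n-1}$ when ${n \geq 2}$.

\section{Examples}
\label{SecExamples}

We start with examples showing that the constructions above cannot be simplified.

\begin{example}[Two steps are needed]\label{ExNil}
Let $\calD$ be the monoid ${\{1, a, 0\}}$, where $0$ is absorbing and ${a^2 = 0}$. Let ${\calI = \{0\}}$.
The minimal presheaves are the trivial actions, so the level is special.
Here ${\calT = \{a, 0\}}$ and ${\calT^2 = \calI \neq \calT}$.
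By Proposition~\ref{PropWF}, ${j^+ = j}$. The sieve $\{0\}$ is $j$-covering but not $c$-covering, so ${c \neq j^+}$.
\end{example}

\begin{example}[Subcategories are not enough]
Let $S$ be the Baer--Levi semigroup of injections ${\Nat \rightarrow \Nat}$ that miss infinitely many values, with product ${fg = g \circ f}$.
It has no idempotents, and for all ${f, h \in S}$ there is a ${g \in S}$ with ${fg = h}$.
Let $\calD$ be the monoid ${S \cup \{1\}}$ and let ${\calI = \emptyset}$. Then ${\calT = S = \calT^2}$.
So the successor of the degenerate level is not induced by any full subcategory of $\calD$, even after splitting idempotents.
\end{example}

\begin{example}[The diamond]\label{ExDiamond}
Let $\calD$ be the poset with ${0 < a < 1}$ and ${0 < b < 1}$, where $a$ and $b$ are incomparable.
Like any poset, it has split-epi/mono factorizations. The subtoposes of $\Psh{\calD}$ correspond to the subsets of $\calD$.
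For the level $\{a\}$, the map ${b \rightarrow 1}$ is in $\calT$ but the identities of $b$ and $1$ are not. So $\calT$ is not idempotent.

Consider now the level $\{a, b\}$. Every non-identity map is in $\calI$, so the successor is the whole topos.
For a pair of sets ${A = (A_a, A_b)}$, the components of $\theta_A$ at $0$ and at $1$ are
\[ A_a + A_b \rightarrow 1 \qquad \text{and} \qquad \emptyset \rightarrow A_a \times A_b . \]
So there is no proper infinitesimal extension.
The two injections into ${A_a + A_b}$ have empty pullback, so the proper level ${\{0, a, b\}}$ is way-above $\{a,b\}$.
Hence the conclusion of Theorem~\ref{ThmBelow} fails for this level, whose skeleta are not monic.
The terminal presheaf shows that the implication from (1) to (3) in Theorem~\ref{ThmWayAbove} fails too.
\end{example}

\begin{example}[The Menger--Urysohn condition need not define a level]
Let $N$ be the set of natural numbers with the product ${n n' = n'}$, and adjoin a new unit to obtain a monoid.
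Let $\calE$ consist of the right actions $X$ in which every $xN$ is finite.
It is closed under subobjects, quotients, coproducts and finite products, so it is a Grothendieck topos \cite{Rosenthal}.

Let $\calE_j$ be the degenerate level, so that $\calB$ consists of the objects whose subobjects are all complemented.
The subobject $XN$ of $X$ is a disjoint union of minimal non-empty subobjects $xN$, and it meets every non-empty subobject.
Hence ${\rmB X = XN}$. This operation preserves covers, so ${\calM = \calB}$ and ${\rmC_{\jp} X = XN}$.

Let ${Q_r = \{0, \ldots, r\}}$, with ${x \cdot n = \min(n, r)}$.
The map ${Q_r \rightarrow 1}$ is epic and the diagonal of $Q_r$ is $\jp$-dense, so the sheafification of $Q_r$ is terminal.
The sheafification of $\emptyset$ is not terminal.
If $\calE_{\jp}$ were a level then the skeleton of $1$ would therefore have a non-empty domain $Z$, with a map to every $Q_r$.
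For ${z \in Z}$, the finite set $zN$ would map onto every $Q_r$, which is absurd.
So ${\je \neq \jp}$, and $\calM$ is not the class of minimal objects of any level.
\end{example}

In the last example the successor level is stationary, but the successor subtopos detects the next geometric dimension.

\begin{example}[Krull dimension]
Let $\calD$ be a small category of all irreducible affine varieties, up to isomorphism, over an algebraically closed field. Fix ${n \geq 0}$.
Let $\calI$ consist of the maps whose image has dimension at most $n$.
These are the maps that factor through a variety of dimension at most $n$, so $\calI$ is an idempotent ideal.

Let ${f : E \rightarrow D}$ be outside $\calI$. Choose a regular function $\varphi$ on $D$ that vanishes at some point of the image of $f$, but not on the whole image.
Let $g$ be the inclusion of the open subset of $E$ where ${\varphi f \neq 0}$.
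Then ${fg \notin \calI}$, and $f$ does not factor through $fg$. So ${\calT = \calI}$ and ${\je = \jp = j}$.

Call a scheme-theoretic point {\em critical} if its closure has dimension ${n+1}$.
We claim that a sieve $S$ on $D$ is $j^+$-covering if and only if it contains ${\calI(-,D)}$ and every critical point of $D$ is in the image of a map in $S$.

We first show that this condition describes the $c$-covering sieves.
It is necessary, by Lemma~\ref{LemCcovers} applied to the inclusion of the closure of a critical point.
Conversely, assume it and let ${f : E \rightarrow D}$ be outside $\calI$.
By Chevalley's theorem the image of $f$ contains a critical point $x$. Choose ${F \rightarrow D}$ in $S$ with $x$ in its image.
The closure of a point of ${E \times_D F}$ over $x$ is an object $G$ of $\calD$, and the projection ${g : G \rightarrow E}$ satisfies ${fg \in S}$ and ${fg \notin \calI}$.
So $S$ is $c$-covering.

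The condition also satisfies the transitivity axiom, because $\calI$ is idempotent and closed points of the fibre over a critical point are critical.
Hence ${j^+ = c}$, and the claim follows.
In particular, $D$ has Krull dimension at most ${n+1}$ if and only if every $j^+$-covering sieve on $D$ contains a dominant map.
\end{example}

\end{document}
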